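\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{ml}{Main Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\g}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost Integer Translates:\\ Universal Generators and Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given any sequence $\eps_n\to0$, we find one function whose translates by the points $n+a_n$ span $L^p(\R)$ for all $p>1$ and all perturbations $0\ne a_n=O(\eps_n)$. No function serves all rates at once. For decreasing $\eps_n$, a Schwartz function can be taken exactly when $\sum n^{-2}\log(1/\eps_n)=\infty$. We also show that, on passing to a subsequence of the points $n+a_n$, a generator may exist for $p\geq p_0$ and for no smaller $p$, where $p_0\in(1,2]$ is arbitrary. In particular, a set may admit a generator in $L^2(\R)$ and in no $L^p(\R)$ with $p<2$.
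\end{abstract}

\section{Introduction}

\noindent{\bf 1. Spectra for translates}. We follow the terminology of Olevskii and Ulanovskii \cite{OU18}.

\begin{definition} A discrete set $\La\subset\R$ is a $p$-spectrum if the translates $\{\g(x-\lambda),\lambda\in\La\}$ of some $\g\in L^p(\R)$ span $L^p(\R)$. In this case $\g$ is a $\La$-generator.
\end{definition}

A $p$-spectrum remains one for all larger exponents (\cite{ou}, Section 12.6). There are two cases in which the spectra have been described:

\medskip
{\it The $1$-spectra are the sets of infinite Beurling--Malliavin density} (\cite{BOU}).

{\it For $p>2$, every unbounded set is a $p$-spectrum} (\cite{FOSZ}; for $\La=\Z$ see \cite{ao}).
\medskip

For $1<p\le2$ arithmetic plays a role. For instance, $\Z$ is not a $2$-spectrum.

\medskip\noindent{\bf 2. Almost integer sets}. Olevskii \cite{O} proved that every set
\begin{equation}\label{ai}
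\La=\{n+a_n,\ n\in\Z\},\qquad 0\ne a_n\to0\quad(|n|\to\infty),
\end{equation}
is a $2$-spectrum. By \cite{OU04}, a rapidly decreasing generator in $L^2(\R)$ exists when the $a_n$ are quasi-analytically small, and this restriction is sharp. The first result for $1<p<2$ is the main theorem of \cite{OU18}:

\medskip
{\it One Schwartz function is a $\La$-generator in all $L^p(\R)$, $p>1$, for all sets (\ref{ai}) with exponentially small $a_n$.}
\medskip

Lev \cite{L} then found a Schwartz generator for a particular sequence $n+o(1)$ with $n>0$. The strongest result we know is due to Lev and Tselishchev \cite{LT}:

\medskip
{\it For every sequence $0\ne a_n\to0$ there is a nonnegative function, depending on this sequence, whose translates by $n+a_n$, $n\in\N$, span all $L^p(\R)$, $p>1$.}

\medskip\noindent{\bf 3. Two questions}. The generator of \cite{OU18} is universal, but only for very small perturbations. The generator of \cite{LT} is built for a given perturbation. How large a class of perturbations can one function serve?

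Further, \cite{LT} carries over to all $p>1$ both the almost integer and the sparse examples of $2$-spectra. Is every $2$-spectrum a $p$-spectrum for all $p>1$? We are not aware of an earlier example separating any two exponents in $(1,2]$.

\section{Results}

Throughout, $\eps_0,\eps_1,\dots$ is a positive sequence tending to zero.

\begin{theorem}
(a) There is a nonnegative function $\g\in\bigcap_{p>1}L^p(\R)$ such that for every real sequence $0\neq a_n=O(\eps_n)$ and every $N\in\N$, the translates
\[
\{\g(x-n-a_n),\ n>N\}
\]
span $L^p(\R)$ for all $p>1$.

(b) If $\eps_n$ decreases and
\begin{equation}\label{qa}
\sum_{n\geq1}\frac{\log(1/\eps_n)}{n^2}=\infty,
\end{equation}
then there is a Schwartz function with the same spanning property.
\end{theorem}

Part (a) contains the theorem of \cite{LT} quoted above. Part (b), with $\eps_n=\exp(-n/\log(n+2))$, contains the one of \cite{OU18}. Neither part can be improved:

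\begin{theorem} Let $1<p\le2$ and $\g\in L^p(\R)$.

(a) There is a set (\ref{ai}) for which $\g$ is not a $\La$-generator in $L^p(\R)$.

(b) If also $\g\in L^1(\R)$, $\eps_n$ decreases and the series (\ref{qa}) converges, then this set can be chosen with $|a_n|\le\eps_{|n|}$.
\end{theorem}

The threshold (\ref{qa}) is the one discovered for $L^2$ in \cite{OU04}. Our main result answers the second question in the negative, even for subsets of exponentially small perturbations of $\Z$.

\begin{theorem} Let $J=[p_0,\infty)$ with $1<p_0\le2$, or $J=(p_0,\infty)$ with $1<p_0<2$. There is a set $A\subset\Z$ such that every set
\begin{equation}\label{sub}
\La=\{n+a_n,\ n\in A\},\qquad 0<|a_n|\le\eps_{|n|},
\end{equation}
is a $p$-spectrum if and only if $p\in J$. One generator serves all these sets and all $p\in J$.
\end{theorem}

The half-lines $[1,\infty)$, $(1,\infty)$ and $(2,\infty)$ are realized by the examples in the Introduction. So we obtain

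\begin{corollary} As $\La$ runs over the unbounded discrete sets, the sets $\{p:\La\mbox{ is a $p$-spectrum}\}$ are exactly the half-lines $[p_0,\infty)$ and $(p_0,\infty)$, $1\le p_0\le2$.
\end{corollary}

All our generators are sums of integer translates of a Gaussian. The set $A$ consists of the leaves of a sequence of trees of arithmetic progressions, and $p_0$ is determined by the growth of these trees. The non-existence of generators rests on the Main Lemma in Section 7.

\medskip\noindent{\bf Notation}. We write $e(t)=e^{2\pi it}$, $e_\lambda(t)=e(\lambda t)$, $\hat f(t)=\int f(x)e(-xt)\,dx$ and $1/p+1/q=1$. A sequence $c=(c_n)$ is identified with the series $\sum c_ne_n$ on $\T=\R/\Z$, and $\|c\|_p$ always means the $\ell^p$ norm of the {\it coefficients}. Thus $\|c\|_p$ decreases in $p$, $\|cc'\|_p\le\|c\|_1\|c'\|_p$, and $\|c\|_2$ is the norm in $L^2(\T)$. We put $\langle c,s\rangle=\sum c_ns_n$.

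\section{Admissible Sequences}

Fix $A\subset\Z$. A trigonometric polynomial $P=\sum b_ne_n$ will be called {\it $\eta$-small} if its spectrum lies in $A\cap\{|n|>1/\eta\}$ and $\sum|b_n|\eps_{|n|}<\eta$.

\begin{definition} Let $p>1$. A real sequence $c\in\ell^p$ is $p$-admissible if

(i) the system $\{ce_k,k\in\Z\}$ spans $\ell^p$;

(ii) for all $k\in\Z$ and $\eta>0$ there is an $\eta$-small $P$ with $\|c(P-e_k)\|_p<\eta$.
\end{definition}

Condition (ii) takes the place of the deep zeros of \cite{OU18}. It is in the spirit of Zygmund's sets of uniqueness $U(\eps)$ (\cite{Z}, Ch. IX). The repeated use of Rolle's theorem in the next proof comes from \cite{OU18}.

\begin{lemma}\label{gen} Let $c$ be $p$-admissible and $\g(x)=\sum_n c_ne^{-(x-n)^2}$. If $0\ne a_n=O(\eps_{|n|})$, then for every $N$ the translates $\{\g(x-n-a_n),\ n\in A,\ |n|>N\}$ span $L^p(\R)$.
\end{lemma}

\begin{proof} Clearly $\g\in L^p(\R)$. Let $h\in L^q(\R)$ annihilate these translates. We may assume that $h$ is real. Put
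\[
u(x)=\int e^{-(y-x)^2}h(y)\,dy,\qquad F(x)=\int\g(y-x)h(y)\,dy=\sum_nc_nu(x+n).
\]
The function $u$ is entire, and $F$ is real with all derivatives bounded on $\R$. For each $j\ge0$ the sequence $s^j=(u^{(j)}(n))_{n\in\Z}$ belongs to $\ell^q$, and $F^{(j)}(k)=\langle ce_k,s^j\rangle$ for $k\in\Z$.

Suppose that for every $n\in A$, $|n|>N$, the function $F^{(j)}$ has a zero $x\ne n$ with $|x-n|\le|a_n|$. This is so for $j=0$. Then $|F^{(j)}(n)|\le C_j\eps_{|n|}$ for these $n$. Taking $P$ from (ii) with $1/\eta>N$, we get
\[
|F^{(j)}(k)|\le|\langle c(e_k-P),s^j\rangle|+\sum|b_n||F^{(j)}(n)|\le\eta(\|s^j\|_q+C_j).
\]
Hence $F^{(j)}$ vanishes on $\Z$. By Rolle's theorem, our supposition holds for $j+1$.

Thus $\langle ce_k,s^j\rangle=0$ for all $k$ and $j$, and (i) gives $s^j=0$. All derivatives of $u$ vanish at the origin, so $u=0$ and $h=0$.
\end{proof}

\begin{lemma}\label{baire} Let $J\subset(1,\infty)$ be a half-line. Suppose that for all $k\in\Z$, $p\in J$ and $\eta>0$ there are a real $\gamma\in\ell^1$ and an $\eta$-small $P$ with
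\begin{equation}\label{pair}
\|\gamma-1\|_p<\eta,\qquad\|\gamma(P-e_k)\|_p<\eta.
\end{equation}
Then some $c$ is $p$-admissible for all $p\in J$. If the $\gamma$'s can be taken with nonnegative coefficients, then so can $c$.
\end{lemma}

\begin{proof} Let $X$ be the Fr\'echet space of real sequences in $\bigcap_{p\in J}\ell^p$ or, for the last assertion, its nonnegative cone. Polynomials are dense in $X$.

For fixed $k,p,\eta$, the set of $c\in X$ satisfying (ii) is open. It is also dense. Indeed, if $c^0\in X$ is a polynomial, apply (\ref{pair}) with any smaller exponent in $J$ (or the same one) and a much smaller $\eta$. Then $c^0\gamma$ belongs to this set and is as close to $c^0$ as we wish.

The set of $c\in X$ for which the $\ell^p$ distance from $e_0$ to the span of $\{ce_k\}$ is less than $\eta$ is open too. By Wiener's lemma it contains the polynomials with no zeros on $\T$. These are dense, since for a polynomial $c^0\ne0$ the polynomial $\sum r^nc^0_ne_n$ has zeros on $\T$ for only finitely many $r>0$.

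Countably many $k,p,\eta$ suffice, and Baire's theorem completes the proof.
\end{proof}

\section{Proof of Theorem 1}

Here $A=\N$.

\begin{proof}[Proof of (a)] We verify (\ref{pair}) for $J=(1,\infty)$, using a cut-off function taken from \cite{LT}. Let $0<h<1/6$, let $\Delta$ be the $1$-periodic function equal to $\max(0,1-|t|/h)$ for $|t|\le1/2$, and put
\[
\gamma_0(t)=1+3\Delta(t)-\Delta(t-\tfrac12-h)-\Delta(t-\tfrac12)-\Delta(t-\tfrac12+h).
\]
The coefficients of $\Delta$ lie in $[0,h]$ and sum to $1$. Hence those of $\gamma_0$ are nonnegative, and $\|\gamma_0-1\|_p\le6h^{1/q}<\eta$ for small $h$. Also, $\gamma_0$ is Lipschitz and vanishes for $|t-\frac12|\le h$.

By Runge's theorem there is an algebraic polynomial $Q$ with $Q(0)=1$ which is arbitrarily small in a fixed neighborhood of the arc $\{e(t):|t|\le\frac12-h\}$. Then $\gamma_0(t)Q(e(t))$ has arbitrarily small Lipschitz norm, so we can make its $\ell^1$ norm less than $\eta$. Put
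\[
\gamma(t)=\gamma_0(\nu t),\qquad P(t)=e_k(t)\big(1-Q(e(\nu t))\big),\qquad\nu\in\N.
\]
Then (\ref{pair}) holds. The spectrum of $P$ lies in $\{k+\nu,k+2\nu,\dots\}$ and its coefficients do not depend on $\nu$, so $P$ is $\eta$-small for large $\nu$. Now apply Lemmas \ref{baire} and \ref{gen}.
\end{proof}

\begin{proof}[Proof of (b)] We use Levinson's theorem (\cite{K}, Ch. VII):

{\it If $\eps_n$ decreases and (\ref{qa}) holds, then a distribution on $\T$ which vanishes on an arc, and whose coefficients are $O(\eps_n)$ as $n\to+\infty$, is zero.}

(The usual statement, for absolutely convergent series, applies after convolution with a smooth function of small support.)

Let $X$ be the set of even nonnegative $c\in C^\infty(\T)$ with a zero of infinite order at the origin. It is a complete metric space, in which the functions vanishing near the origin are dense. Take such a function $c$, and fix $k$ and $\eta$. Suppose that $(s,s')\in\ell^\infty\oplus\ell^\infty$ annihilates the vectors $(ce_n,\eps_ne_n)\in\ell^1\oplus\ell^1$, $n>1/\eta$. The numbers $\langle ce_n,s\rangle$ are the coefficients of the distribution $cs$, which vanishes on an arc, and they are $O(\eps_n)$ as $n\to+\infty$. So $cs=0$, and $(s,s')$ annihilates $(ce_k,0)$. By the Hahn--Banach theorem, there is an $\eta$-small $P$ with $\|c(P-e_k)\|_1<\eta$.

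The last property therefore defines an open dense subset of $X$. So does positivity on $[1/l,1-1/l]$, for each $l>2$. By Baire's theorem, some $c\in X$ satisfies (ii) for all $p$ and vanishes only at the origin.

If $s\in\ell^q$ annihilates all $ce_k$, then $cs=0$ and $s$ is supported at the origin. Then $s_n$ is a polynomial in $n$, whence $s=0$. This gives (i). The function $\g$ of Lemma \ref{gen} is a Schwartz function, since $c_n$ decreases rapidly.
\end{proof}

\section{Proof of Theorem 2}

Let $E\subset[-\frac14,\frac14]$ be a symmetric set of measure $\mu>0$. Denote by $H_E$ the space of real functions in $L^2(\R)$ with spectrum in $E$. Its norm satisfies $\|B\|^2=\sum B(n)^2$. The next lemma is a variant of Bang's argument \cite{Ba}, in the form applied by Nazarov \cite{N} to the coefficient problem. An additional quadratic term gives control of the derivative.

\begin{lemma}\label{bang} There is $d=d(E)\in(0,\frac12)$ such that for every positive $b\in\ell^2(\Z)$ some $B\in H_E$ satisfies $|B(x)|\ge b_n$ whenever $|x-n|\le d$, $n\in\Z$.
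\end{lemma}

\begin{proof} Every $B\in H_E$ can be written as $\sum B(m)\zeta(x-m)$ with a fixed even Schwartz function $\zeta$. Hence there is an even positive $\omega\in\ell^1$ with
\begin{equation}\label{der}
\max_{|x-n|\le1}|B'(x)|\le\sum_m\omega_{n-m}|B(m)|.
\end{equation}
Put $\alpha=1/(2\|\omega\|_1)$. Fix $N$, and let the indices $n,m$ run over $[-N,N]$. For a choice of signs $\sigma$ set
\[
\Psi_\sigma(B)=\sum_nb_n\sigma_nB(n)+\frac\alpha2\sum_{n\ne m}\omega_{n-m}\sigma_n\sigma_mB(n)B(m)-\frac12\|B\|^2.
\]
The middle term is at most $\|B\|^2/4$ in modulus. So the maximum over all $\sigma$ and $B\in H_E$ is attained, at a pair with $\|B\|\le4\|b\|_2$ and $\sigma_nB(n)=|B(n)|$.

Fix $n$, and let $\sigma'$ be $\sigma$ with the $n$-th sign reversed. Put
\[
t=b_n+\alpha\sum_{m\ne n}\omega_{n-m}|B(m)|,\qquad B_1(x)=B(x)-\frac t2\,\sigma_n\hat 1_E(x-n).
\]
We have $\|\hat1_E\|^2=\hat1_E(0)=\mu$. Since $B$ is a critical point of $\Psi_\sigma$,
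\[
\Psi_\sigma(B_1)\ge\Psi_\sigma(B)-\mu t^2/4\ge\Psi_{\sigma'}(B_1)-\mu t^2/4.
\]
On the other hand, $\Psi_\sigma(B_1)-\Psi_{\sigma'}(B_1)=2(|B(n)|-\mu t/2)\,t_1$, where
\[
t_1=b_n+\alpha\sum_{m\ne n}\omega_{n-m}\sigma_mB_1(m)\ge3t/4.
\]
It follows that $|B(n)|\ge\mu t/3$.

Passing to a weak limit as $N\to\infty$, we obtain this inequality for all $n\in\Z$, with the sum in $t$ taken over all $m\ne n$. Then the right side of (\ref{der}) is at most $C(E)|B(n)|$. So $|B(x)|\ge|B(n)|/2\ge\mu b_n/6$ for $|x-n|\le d(E)$, and it remains to multiply $B$ by $6/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem 2] If $\hat\g$ vanishes on a set of positive measure, then even the set of all translates is incomplete. Otherwise, for small $\delta>0$ the set
\[
E=\{|t|\le\tfrac14:\ |\hat\g(\pm t+j/2)|\ge\delta,\ j=0,\pm1\}
\]
has positive measure. Take a nonzero $U\in H_E$. After a shift by less than $1$, we have $U(n)\ne0$ for all $n\in\Z$. The numbers $u_n=\max_{|x-n|\le1}|U(x)|$ form a sequence in $\ell^2$. Choose a positive $b\in\ell^2$ such that $d_n:=u_n/b_n\to0$ and $d_n\le d$. With $B$ from Lemma \ref{bang}, put
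\[
F(x)=U(x)+B(x)\sin\pi x.
\]
At the points $n\pm d_n$ the second term has opposite signs, and its modulus is at least $2d_nb_n>u_n$. So $F(n+a_n)=0$ for some $|a_n|<d_n$, and $a_n\ne0$ because $F(n)=U(n)\ne0$.

The spectrum of $F$ lies in a bounded symmetric set on which $|\hat\g|\ge\delta$. Define $h$ by $\hat h(t)=\hat F(t)/\hat\g(-t)$. Then $0\ne h\in L^2\cap L^\infty\subset L^q$ and $\int\g(y-x)h(y)\,dy=F(x)$. This proves (a).

In case (b), $\hat\g$ is continuous, so $E$ contains an interval if $\delta$ is small. By a classical theorem of Paley and Wiener (\cite{K}, Ch. IV), if $W$ increases and $\int_0^\infty W(x)(1+x^2)^{-1}dx<\infty$, then every interval contains the spectrum of a nonzero function which is $O(e^{-W(|x|)})$. Taking the real or imaginary part of such a function, we can choose $U$ with $u_n=O(\eps_{|n|}/(1+|n|))$. Now take $b_n=C/(1+|n|)$ with large $C$.
\end{proof}

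\section{Trees of Frequencies}

By a {\it tree} of depth $m$ we mean a rooted tree in which each vertex $u$ of level $i$, $0\le i<m$, has $2L_i$ children $(u,l)$, $l=\pm1,\dots,\pm L_i$. The vertices of level $m$ are the {\it leaves}, and the others are {\it inner}.

Let $T_1,T_2,\dots$ be trees. Denote by $m_j$ the depth of $T_j$, by $N_j$ the number of its leaves, and by $L^*_j$ the largest of its numbers $L_i$. Number all the inner vertices $u=1,2,\dots$, tree after tree, and parents before children. Given integers $k_j$ and $K_j\ge20L_j^*$, choose integers $M_0,M_1,\dots$ such that
\[
M_{u-1},M_u\ge K_j\quad\mbox{for every inner vertex $u$ of $T_j$},
\]
and put $\nu_0=1$, $\nu_{u+1}=M_u\nu_u$. The {\it frequencies} of the vertices are defined by
\[
\lambda(\mbox{root of }T_j)=k_j,\qquad\lambda(u,l)=\lambda(u)+l\nu_u.
\]
Let $A$ be the set of frequencies of all the leaves. Since $\sum_{v<u}\nu_v\le2\nu_u/K_j$ for $u$ in $T_j$, we have
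\begin{equation}\label{far}
|\lambda(b)|\ge K_j/2-|k_j|\quad\mbox{for every leaf $b$ of $T_j$}.
\end{equation}
Below, the phrase ``$K_j$ is large enough'' refers to a bound which does not depend on the other trees or on the choice of the $M_u$.

\begin{lemma}\label{tree} Let $1<p'<p\le2$, let $q'$ be conjugate to $p'$, and let $\eta>0$. There is a tree of depth $m$ with $N$ leaves, $\log N\le (q')^{m}$, which has the following property. If it is used as $T_j$ and $K_j$ is large enough, then (\ref{pair}) holds with $k=k_j$ for some real $\gamma\in\ell^1$ and some $\eta$-small $P$.
\end{lemma}

\begin{proof} Fix $\kappa\in(q,q')$. Since $(q-1)(p-1)=1$, there is $\sigma<p-1$ with $(\kappa-1)\sigma>1$.

We claim that for all large $L$ there are trigonometric polynomials $Q_L,\gamma_L$ with real coefficients and constant terms $1$, such that $Q_L$ has degree at most $L$ and coefficients in $[0,1]$, and
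\begin{equation}\label{cost}
\|\gamma_L-1\|_p^p+\|\gamma_LQ_L\|_p\le CL^{-\sigma}.
\end{equation}
Put $h=L^{-\sigma/(p-1)}$, so that $Lh$ is a positive power of $L$. Let $Q_L=\sum\omega(l/L)e_l$, where $\omega$ is smooth, even, supported in $(-1,1)$, and $0\le\omega\le\omega(0)=1$. By the Poisson formula, $Q_L$ and $Q_L'$ are $O(L^{-s})$ on $h\le|t|\le\frac12$, for every $s$. Let $\psi$ be smooth, even, supported in $(-3,3)$, equal to $1$ on $[-1,1]$, with $\int\psi=0$. The periodic function $\gamma_L$ equal to $1-\psi(t/h)$ for $|t|\le\frac12$ satisfies $\|\gamma_L-1\|_p^p=O(h^{p-1})$, and the $C^1$ norm of $\gamma_LQ_L$ is $O(L^{-s})$ for every $s$. Replacing $\gamma_L$ by a long Fourier sum, we get (\ref{cost}).

Now let $L_i$ be the integer part of $\frac12R^{(\kappa-1)\kappa^i}$, where $R$ is large. Level $i$ has at most $R^{\kappa^i}$ vertices. For a vertex $u$ of level $i$ write $Q_u=Q_{L_i}$ and $\gamma_u=\gamma_{L_i}$. The sum $\Sigma$ of the left sides of (\ref{cost}) over the inner vertices satisfies
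\[
\Sigma\le C\sum_{i\ge0}R^{-((\kappa-1)\sigma-1)\kappa^i}.
\]
Fix $R$ so large that $e^\Sigma-1<\eta^p$ and $\Sigma e^\Sigma<\eta$ for every depth. Then fix $m$ so that $\kappa^m\log R\le(q')^m$.

Set $w_{\rm root}=1$ and $w_{(u,l)}=-\hat Q_u(l)w_u$, so that $|w_u|\le1$. Put
\[
P=\sum_{b\ {\rm leaf}}w_be_{\lambda(b)},\qquad\gamma(t)=\prod_{u\ {\rm inner}}\gamma_u(\nu_ut).
\]
By (\ref{far}), $P$ is $\eta$-small when $K_j$ is large. Summing the identities
\[
\sum_lw_{(u,l)}e_{\lambda(u,l)}(t)=w_ue_{\lambda(u)}(t)\big(1-Q_u(\nu_ut)\big),
\]
we obtain
\[
P(t)-e_k(t)=-\sum_{u\ {\rm inner}}w_ue_{\lambda(u)}(t)Q_u(\nu_ut).
\]
If $K_j$ is more than twice the degree of each polynomial $f_u$, then in the product $\prod f_u(\nu_ut)$ no frequencies coincide. So its norm and its constant term are the products of those of the $f_u$. For large $K_j$ this gives
\[
\|\gamma-1\|_p^p=\prod_u(1+\|\gamma_u-1\|_p^p)-1\le e^\Sigma-1,\qquad\|\gamma(P-e_k)\|_p\le\Sigma e^\Sigma.\qedhere
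\]
\end{proof}

\section{A Lower Estimate}

We now show that this construction cannot be repeated for smaller exponents, whatever $\gamma$ and $P$ are used.

\begin{ml} Let the trees $T_j$ and the integers $k_j$ be given, and let each $K_j$ be large enough. Then for every $p\in(1,2)$ with
\begin{equation}\label{slow}
H:=\sup_jN_j^{\,q^{-m_j}}<\infty
\end{equation}
there is $\eta_0>0$ such that
\[
\int_0^1|\gamma(t)(P(t)-1)|^2\,dt\ge\frac1{40}
\]
whenever $\|\gamma-1\|_p<\eta_0$ and $P$ is a trigonometric polynomial with spectrum in a set (\ref{sub}).
\end{ml}

We regard $[0,1)$ as a probability space, with expectation $\E$. Write
\[
t=\sum_{u\ge0}\frac{\theta_u}{\nu_u},\qquad\theta_u\in\Gamma_u:=\Big\{0,\frac1{M_u},\dots,\frac{M_u-1}{M_u}\Big\}.
\]
The digits $\theta_u$ are independent and uniformly distributed, and $\nu_ut$ differs from $\theta_u$ modulo $1$ by at most $1/M_u$. The following lemma is the source of the exponent $p-1$.

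\begin{lemma}\label{cap} Let $1<p<2$ and $\|\tau\|_p\le1/40$. Put
\[
\Theta_u=\{\theta\in\Gamma_u:\ \E(|\tau|^2\mid\theta_u=\theta)\le1/400\},\qquad\delta_u=1-\#\Theta_u/M_u.
\]
Then $\sum_{u\ge1}\delta_u^{p-1}\le C_p\|\tau\|_p^p$.
\end{lemma}

\begin{proof} Fix $u$. For $0\le\rho<\nu_u$ and $0\le k<M_u$, let $\tau_{\rho,k}$ be the part of the Fourier series of $\tau$ with frequencies congruent to $\rho+k\nu_u$ modulo $\nu_{u+1}$. The function $v_{\rho,k}(y)=\tau_{\rho,k}(y/\nu_{u+1})$ has norm $\|v_{\rho,k}\|=\|\tau_{\rho,k}\|_2$ in $L^2(0,1)$.

Write $t=(n+\theta_u)/\nu_u+y/\nu_{u+1}$, where $n\in\{0,\dots,\nu_u-1\}$ and $y\in[0,1)$. The variables $n,\theta_u,y$ are independent and uniform, and
\[
\tau(t)=\sum_\rho e\big(\rho(n+\theta_u)/\nu_u\big)\sum_ke(k\theta_u)v_{\rho,k}(y).
\]
By orthogonality in $n$,
\[
\E(|\tau|^2\mid\theta_u=\theta)=\sum_\rho\Big\|\sum_ke(k\theta)v_{\rho,k}\Big\|^2.
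\]
For each $\rho$ choose an index $k(\rho)$ for which $\|v_{\rho,k}\|$ is largest, and set
\[
Y(\theta)^2=\sum_\rho\Big\|\sum_{k\ne k(\rho)}e(k\theta)v_{\rho,k}\Big\|^2,\qquad R_u=\sum_\rho\sum_{k\ne k(\rho)}\|v_{\rho,k}\|^p.
\]
Then $\E(|\tau|^2\mid\theta_u=\theta)^{1/2}\le\|\tau\|_2+Y(\theta)$, so $Y>1/40$ outside $\Theta_u$. Apply the Hausdorff--Young inequality on $\Gamma_u$ to functions with values in the Hilbert space $\bigoplus_\rho L^2(0,1)$. As $p<2$, it gives $(\E\,Y(\theta_u)^q)^{1/q}\le R_u^{1/p}$. Hence $\delta_u\le40^qR_u^{q/p}$, that is,
\[
\delta_u^{p-1}\le40^pR_u.
\]

It remains to sum the $R_u$. Let $S_u$ be the sum of the $p$-th powers of the $L^2$ norms of the parts of $\tau$ in the residue classes modulo $\nu_u$. Then $S_u\le\|\tau\|_p^p$, and with $x_{\rho,k}=\|v_{\rho,k}\|^p$ we have
\[
S_u=\sum_\rho\Big(\sum_kx_{\rho,k}^{2/p}\Big)^{p/2},\qquad S_{u+1}=\sum_{\rho,k}x_{\rho,k}.
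\]
For nonnegative numbers $x_k$ with maximum $x^*$ and sum $x$,
\[
\Big(\sum x_k^{2/p}\Big)^{p/2}\le(x^*)^{1-p/2}x^{p/2}\le x-(1-p/2)(x-x^*).
\]
So $(1-p/2)R_u\le S_{u+1}-S_u$, and the sum telescopes.
\end{proof}

We also need an elementary fact. {\it If $M_u\ge20L$ and $\Theta$ contains at least half of $\Gamma_u$, then the coefficients of a trigonometric polynomial $D$ of degree at most $L$ are bounded by $C(L)\sigma$, where $\sigma^2$ is the mean of $|D|^2$ over $\Theta$.} Indeed, $|D|^2\le2\sigma^2$ at no fewer than $M_u/4$ points. Among them one can choose $2L+1$ points at mutual distances at least $1/(40L)$, and use Lagrange interpolation.

\begin{proof}[Proof of the Main Lemma] By (\ref{far}), we can take $K_j$ so large that for every leaf $b$ of $T_j$,
\begin{equation}\label{K}
2\pi\Big(\eps_{|\lambda(b)|}+\frac{|k_j|+m_jL_j^*}{K_j}\Big)\le\frac{2^{-j}}{8N_jC(L_j^*)}.
\end{equation}
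Put $\tau=\gamma-1$. By Lemma \ref{cap}, if $\eta_0$ is small enough, then
\begin{equation}\label{del}
\sum\delta_u\le\delta:=\sum\delta_u^{p-1}\le\frac1{320},\qquad(4\delta)^{1/p}H<1.
\end{equation}
The set $\Omega=\{t:\theta_u\in\Theta_u\mbox{ for all }u\ge1\}$ has measure at least $1-\delta$. Let $\E'$ be the mean over $\Omega$. With respect to $\E'$ the digits are still independent, and $\theta_u$ is uniform on $\Theta_u$ for $u\ge1$.

\medskip\noindent{\bf 1. Decomposition of $P$}. Write $P=\sum_bz_be_{\lambda(b)+a_{\lambda(b)}}$, a finite sum over leaves, and let $z_b=0$ for the remaining leaves. Moving from the leaves to the roots, define for each inner vertex $u$
\[
f_u(\theta)=\sum_lz_{(u,l)}e(l\theta),\quad z_u=\E'f_u(\theta_u),\quad D_u=f_u-z_u,\quad\sigma_u^2=\E'|D_u(\theta_u)|^2.
\]
Put $V=\sum\sigma_u^2$, and let $V_u$ be the sum of $\sigma_v^2$ over $u$ and its inner descendants $v$. Moving from the roots to the leaves, define
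\[
\xi_r=e\Big(k_j\sum_{v<r}\theta_v/\nu_v\Big)\quad\mbox{for the root $r$ of $T_j$},\qquad\xi_{(u,l)}=\xi_ue(l\theta_u).
\]
We have $|\xi_u|=1$, and for inner $u$ the function $\xi_u$ depends only on the digits $\theta_v$, $v<u$. Summing the identities $\sum_lz_{(u,l)}\xi_{(u,l)}=z_u\xi_u+\xi_uD_u(\theta_u)$, we get
\begin{equation}\label{dec}
\sum_{b\ {\rm leaf}}z_b\xi_b=\sum_{r\ {\rm root}}z_r\xi_r+\sum_{u\ {\rm inner}}\xi_uD_u(\theta_u).
\end{equation}

Let $b$ be a leaf of $T_j$ with parent $u$. Since $z_b$ is a coefficient of $D_u$, we have $|z_b|\le C(L_j^*)\sqrt V$. On $[0,1)$, the difference $|e_{\lambda(b)+a_{\lambda(b)}}-\xi_b|$ does not exceed the left side of (\ref{K}). Therefore
\begin{equation}\label{err}
\Big|P-\sum_bz_b\xi_b\Big|\le\sqrt V/8\quad\mbox{on }[0,1).
\end{equation}

\medskip\noindent{\bf 2. Heavy and light vertices}. Call all leaves {\it heavy}. Call an inner vertex $u$ heavy if the number $g_u$ of its heavy children satisfies $g_u\delta_u>1/4$, and {\it light} otherwise.

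All roots are light. Indeed, let $n_i$ be the number of heavy vertices of level $i$ in $T_j$, $i<m_j$, and $n_{m_j}=N_j$. Summing over the heavy vertices of level $i<m_j$, we have $\sum g_u\le n_{i+1}$ and $\sum g_u^{1-p}\le4\delta$. By H\"older's inequality,
\[
n_i=\sum g_u^{1/q}g_u^{-1/q}\le(4\delta)^{1/p}n_{i+1}^{1/q}.
\]
Iterating and using (\ref{slow}) and (\ref{del}), we get $n_0\le(4\delta)^{1/p}H<1$.

Next, we prove by induction from the leaves that
\begin{equation}\label{light}
|z_u|^2\le5\delta_uV_u\quad\mbox{for every light }u.
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(\Gamma_u)$ with normalized counting measure. The functions $e(l\theta)$ which occur in $D_u$ are orthonormal in this space. Write $D_u=D+D'$, where $D'$ consists of the terms of $f_u$ coming from the light children. By the induction hypothesis and $5\delta\le1$, we have $\|D'\|^2\le V_u-\sigma_u^2$.

The polynomial $D$ has at most $g_u+1$ terms, so $\max|D|^2\le(g_u+1)\|D\|^2$. Since $(g_u+1)\delta_u\le1/2$, at least half of $\|D\|^2$ comes from $\Theta_u$. Thus
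\[
\|D\|^2\le2\big(\|D_u1_{\Theta_u}\|+\|D'\|\big)^2\le2\Big(\sigma_u+\sqrt{V_u-\sigma_u^2}\Big)^2\le4V_u,
\]
and $\|D_u\|^2=\|D\|^2+\|D'\|^2\le5V_u$. The mean of $D_u$ over $\Gamma_u$ is $-z_u$, while its sum over $\Theta_u$ is zero. Cauchy's inequality on $\Gamma_u\setminus\Theta_u$ gives $|z_u|^2\le\delta_u\|D_u\|^2$, and (\ref{light}) follows.

Applying (\ref{light}) to the roots, we obtain
\[
\sum_r|z_r|\le\Big(5\sum_r\delta_r\Big)^{1/2}\Big(\sum_rV_r\Big)^{1/2}\le\sqrt V/8.
\]
Together with (\ref{dec}) and (\ref{err}), this shows that
\begin{equation}\label{Z}
|P-1-Z|\le\sqrt V/4\quad\mbox{on }[0,1),\qquad Z:=-1+\sum_u\xi_uD_u(\theta_u).
\end{equation}

\medskip\noindent{\bf 3. The set where $\gamma$ is small}. Let $I$ be the indicator of $\{|\tau|>1/2\}$. For $\theta\in\Theta_u$ we have
\[
\E'(I\mid\theta_u=\theta)\le\frac4{1-\delta}\,\E(|\tau|^2\mid\theta_u=\theta)\le\frac1{50}.
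\]
In particular, $\E'I\le1/50$. Put $Z_u=-1+\sum_{v<u}\xi_vD_v(\theta_v)$. Then
\[
|Z|^2=1+\sum_u|D_u(\theta_u)|^2+2\,{\rm Re}\,W,\qquad W=\sum_u\xi_u\overline{Z_u}\,D_u(\theta_u).
\]
With respect to $\E'$, the factor $D_u(\theta_u)$ has mean zero and is independent of the digits $\theta_v$, $v<u$, which determine $\xi_u$ and $Z_u$. So the terms of $Z$ are orthogonal, and so are those of $W$. Hence
\[
\E'|Z|^2=1+V,\qquad\E'|W|^2=\sum_u\sigma_u^2\,\E'|Z_u|^2\le(1+V)^2.
\]
It follows that
\[
\E'\big(I|Z|^2\big)\le\Big(\frac1{50}+\frac2{\sqrt{50}}\Big)(1+V)\le\frac{1+V}2.
\]
By (\ref{Z}) and the triangle inequality,
\[
\E'\big((1-I)|P-1|^2\big)\ge\Big(\frac1{\sqrt2}-\frac14\Big)^2(1+V)\ge\frac15.
\]
Since $|\gamma|\ge1/2$ where $I=0$, and $|\Omega|\ge1/2$, the Main Lemma is proved.
\end{proof}

\section{Proof of Theorem 3}

Choose exponents $1<p_j'<p_j\le2$ as follows. If $J=[p_0,\infty)$, let $p_j=p_0$ and $p_j'\uparrow p_0$. If $J=(p_0,\infty)$, let $p_j'=p_0$ and $p_j\downarrow p_0$. Let the sequence $k_j$ take every integer value infinitely often. Let $T_j$ be the tree given by Lemma \ref{tree} for $p_j',p_j$ and $\eta=1/j$. Take each $K_j$ large enough for both Lemma \ref{tree} and the Main Lemma. This defines $A$.

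If $p\in J$, then $p\ge p_j$ for all large $j$. So the hypothesis of Lemma \ref{baire} holds, and Lemma \ref{gen} gives a common generator for all sets (\ref{sub}) and all $p\in J$.

Now let $p\notin J$. Since a $1$-spectrum is a $p$-spectrum for all $p$, we may assume that $1<p<2$. For large $j$ we have $p\le p_j'$, so $\log N_j\le q^{m_j}$. Thus (\ref{slow}) holds. Let $\eta_0$ be given by the Main Lemma, and suppose that a set (\ref{sub}) has a generator $\g\in L^p(\R)$.

Write $\check f(t)=\hat f(-t)$, so that translation of $f$ by $\lambda$ multiplies $\check f$ by $e_\lambda$. Choose a smooth $\chi$ supported in $(0,1)$ whose periodic extension satisfies $\|\chi-1\|_p<\eta_0/2$. For this it suffices to take $1-\chi=\psi(t/h)$ on $[-\frac12,\frac12]$, with $\psi$ as in Lemma \ref{tree} and $h$ small. The $n$-th Fourier coefficient of $\chi\check f$ on $(0,1)$ equals $(f*\hat\chi)(n)$, whence
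\[
\|\chi\check f\|_p\le C(\chi)\|f\|_{L^p(\R)}.
\]
Take a Schwartz function $f_0$ with $\check f_0=1$ on $[0,1]$, and approximate it in $L^p(\R)$ by a linear combination of translates of $\g$. We obtain a trigonometric polynomial $Q$ with real frequencies such that the function $\gamma=\chi Q\check\g$, extended periodically from $(0,1)$, satisfies $\|\gamma-1\|_p<\eta_0$.

The function $\g$ itself is a limit of linear combinations of its $\La$-translates. By the Hausdorff--Young inequality, there are polynomials $P_n$ with spectrum in $\La$ such that $(P_n-1)\check\g\to0$ in $L^q(\R)$. As $q>2$ and $\chi Q$ is bounded, $\gamma(P_n-1)\to0$ in $L^2(0,1)$. This contradicts the Main Lemma.\qed

\section{Remarks}

\noindent{\bf 1}. The generators in Theorems 1 and 3 are obtained from Baire's theorem. In contrast with \cite{OU18}, we have no formula for them.

\medskip\noindent{\bf 2}. We do not give a geometric description of the $p$-spectra for $1<p\le2$, and this problem remains open. Theorem 3 shows that such a description has to be different for every $p$ in this range.

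\end{document}
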